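\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GN}[1]{\mathrm{N}(#1)}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Low-lying Geodesics and Small Regulators]{Low-lying Geodesics in the Picard Manifold for Almost All Discriminants of Small Regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fundamental discriminant $D$ over the Gaussian integers determines a finite set of closed geodesics in $\mathrm{SL}_2(\mathbb{Z}[i])\backslash\mathbb{H}^3$. We give an asymptotic formula for the number of them that stay below a fixed large height. It holds for almost every $D$ whose fundamental unit has modulus at most $|D|^{3/4-\epsilon}$, with power savings in the error term and in the exceptional set. This sharpens a theorem of McKeon, which gives a lower bound for a sparse set of discriminants of the form $t^2-4$. The proof combines amplification over the class group with a count of low-lying geodesics in congruence covers.
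\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Low-lying Fundamental Geodesics}\

Taken together, the closed geodesics of a large fundamental discriminant equidistribute on the modular surface \cite{duke}. Einsiedler, Lindenstrauss, Michel and Venkatesh asked whether one compact set can nevertheless contain infinitely many of them (see \cite{ELMV} and \cite[Question 1.1]{BK}). Bourgain and Kontorovich \cite{BK} proved that it can, and McKeon \cite{mckeon} proved the analogue for the Picard manifold $\mathrm{SL}_2(\mathbb{Z}[i])\backslash\mathbb{H}^3$. Let $C_D$ be the set of geodesics of discriminant $D$. For each $\epsilon>0$, McKeon's theorem provides a compact set $Y(\epsilon)$ and $\gg X^{1-\epsilon}$ fundamental discriminants with $|D|\le X$ such that
\begin{equation}\label{old}
\#\{\gamma\in C_D:\gamma\subset Y(\epsilon)\}>|C_D|^{1-\epsilon}.
\end{equation}
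These discriminants all have the form $t^2-4$. (There are only $\asymp X$ such numbers of modulus at most $X$, so we read the count in \cite{mckeon} with $D$ ordered by modulus.)

The numbers $t^2-4$ have the smallest possible regulators. A larger natural family consists of all $D$ whose fundamental unit is at most $|D|^A$. Over $\mathbb{Z}$, Hooley \cite{hooley} counted this family for $1/2<A\le1$. Bourgain \cite{bourgain} showed that for $A$ near $1/2$ almost all of the resulting fields carry a low-lying geodesic. Mercat's construction \cite{mercat} and the recent work on Zaremba's conjecture \cite{shkredov,zhang} also concern low-lying geodesics in a given field. None of these results requires the geodesic to be fundamental. The density-one theorem for traces in \cite{KZ} needs parabolic elements, so it does not apply in a compact set.

We will count the low-lying fundamental geodesics in the Picard manifold asymptotically, for almost every discriminant in Hooley's family, whenever $A<3/4$.

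\subsection{The Main Theorem}\

Write $\OO=\mathbb{Z}[i]$ and $\GN{z}=|z|^2$. A \emph{discriminant} is a non-square $D\in\OO$ which is a square modulo $4$. It is \emph{fundamental} if it is not the square of a non-unit times another discriminant. We identify $C_D$ with the set of $\mathrm{SL}_2(\OO)$-classes of binary quadratic forms of discriminant $D$. Let $\eta_D$ be a fundamental unit of $\mathbb{Q}(i,\sqrt D)$ with $|\eta_D|>1$. One always has $|\eta_D|\gg|D|^{1/2}$. Put
$$
\mathcal{D}_A:=\{D\text{ fundamental}:|\eta_D|\le|D|^A\}.
$$

Let $Y_R$ be the compact part $\{z+hj:h\le R\}$ of the standard fundamental domain. Let $S_R(T)$ be the Liouville probability that a geodesic segment of length $T$ lies in $Y_R$. The \emph{escape rate} is
\begin{equation}\label{rho}
\rho_R:=-\lim_{T\to\infty}\frac1T\log S_R(T).
\end{equation}
For large $R$ this limit exists and is positive, and it tends to $0$ as $R\to\infty$ (Theorem~\ref{escape}).

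\begin{theorem}\label{main}
Let $1/2<A<3/4$. Then
$$
\#\{D\in\mathcal{D}_A:|D|\le X\}\asymp_A X(\log X)^2,\qquad X\to\infty.
$$
There are $R_A$ and $c_A>0$ such that, for each $R\ge R_A$, all but $O_A(X^{1-(3-4A)/15})$ of these discriminants satisfy
\begin{equation}\label{asym}
\#\{\gamma\in C_D:\gamma\subset Y_R\}=|C_D|\,|\eta_D|^{-2\rho_R}\left(1+O(|D|^{-c_A})\right).
\end{equation}
\end{theorem}

Since $|C_D|=|D|^{1+o(1)}$ on $\mathcal{D}_A$, taking $R$ large gives the following.

\begin{corollary}
For any $\epsilon>0$ and $1/2<A<3/4$ there is a compact set $Y(\epsilon)$ such that \eqref{old} holds for almost all $D\in\mathcal{D}_A$. In particular it holds for $\gg X(\log X)^2$ fundamental discriminants with $|D|\le X$.
\end{corollary}

Almost none of these discriminants has the form $t^2-4$. Ordering geodesics by trace instead, we obtain:

\begin{corollary}\label{traces}
There is an $R$ such that all but $O(X^{14/15})$ Gaussian integers $t$ with $\GN{t}\le X$ are traces of fundamental geodesics contained in $Y_R$.
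\end{corollary}

One would like \eqref{old} to hold for every large $D\in\mathcal{D}_A$ and for every $A$. We do not prove this: our method leaves an exceptional set and stops at $A=3/4$. The implied constants are ineffective, since we use the Brauer--Siegel theorem.

\subsection{Strategy of the Proof}\

\subsubsection{A Variance Estimate}\

The main term is supplied by a dynamical statement.

\begin{theorem}\label{escape}
For large $R$ the limit \eqref{rho} exists and is positive, and $\rho_R\to0$ as $R\to\infty$.
\end{theorem}

We allow $R=\infty$, with $\rho_\infty=0$. Let $\theta_R(D)$ be the proportion of the geodesics in $C_D$ which lie in $Y_R$. Units correspond to solutions of $t^2-Du^2=4\zeta$ with $\zeta\in\OO^\times$, and we treat each $u$ separately.

\begin{theorem}\label{variance}
For every $\epsilon>0$ there is an $R(\epsilon)$ such that for $R\ge R(\epsilon)$, $0\ne u\in\OO$ and $Z\ge\GN{u}^3$,
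$$
\sum_{t,\zeta}\left(\theta_R(D)-|\eta|^{-2\rho_R}\right)^2\ll_\epsilon\frac{Z^{1+\epsilon}}{\GN{u}^2}\left(\frac{\GN{u}^3}{Z}\right)^{3/44}.
$$
The sum is over $t\in\OO$ and $\zeta\in\OO^\times$ such that $Z<\GN{t}\le2Z$ and $D=(t^2-4\zeta)/u^2$ is a fundamental discriminant, and $\eta$ is the larger root of $x^2-tx+\zeta$.
\end{theorem}

The condition $Z\ge\GN{u}^3$ is the source of the exponent $3/4$.

\subsubsection{Amplification}\

Multiplication by a prime ideal permutes the class group. We may therefore average the indicator of the low-lying classes over many primes without changing its mean $\theta_R(D)$. After Cauchy--Schwarz, positivity lets us forget that $D$ is fundamental, so the sieves of \cite{BK,mckeon} are not needed. It remains to count closed geodesics, in a congruence cover, for which two Hecke translates are both low-lying. This use of the class group goes back to Linnik (see \cite{EMV}), and the Cauchy--Schwarz step is modeled on Venkatesh \cite{venkatesh}.

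\subsubsection{Counting in Covers}\

We encode geodesics by random paths with long steps, whose transition operator is close to rank one on every congruence cover. Whether a geodesic is low-lying at a given time depends mostly on the nearby steps. A cluster expansion then gives a renewal equation; compare operator renewal theory \cite{sarig} and the perturbation theory of small holes \cite{KL}. A lattice point count in the style of Sarnak and Xue \cite{SX} lets the degree of the cover grow almost to $Z$.

\section{Closed Geodesics and Ideal Classes}\label{forms}

\subsection{Lattices and Height}\

Let $G=\mathrm{PGL}_2(\mathbb{C})$ and $\Gamma=\mathrm{PGL}_2(\OO)$. The group $\Gamma$ is generated by the Picard group and $z\mapsto iz$, which preserves height, so we may work in $\XX=\Gamma\backslash G$. Normalize Haar measure by $\vol\XX=1$. We represent elements of $G$ by matrices with $|\det|=1$. A point of $\XX$ is then a lattice $\OO^2g$ of row vectors, up to scalars of modulus one. Its height is
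$$
\hgt(x)=\max_{0\ne v\in x}|v|^{-2}.
$$
We also write $Y_R$ for $\{x\in\XX:\hgt(x)\le R\}$. Its complement has measure $\asymp R^{-2}$.

The geodesic flow is $x\mapsto xa_s$, where $a_s=\mathrm{diag}(e^{s/2},e^{-s/2})$. It preserves $|q(v)|$, where $q(v)=v_1v_2$, and $\inf_s|va_s|^2=2|q(v)|$.

A loxodromic $\gamma\in\Gamma$ with eigenvalues $\eta$ and $\zeta/\eta$, where $|\eta|>1$, gives a closed geodesic of length $\ell(\gamma)=2\log|\eta|$. Put $F_R(\gamma)=1$ if it lies in $Y_R$, and $F_R(\gamma)=0$ otherwise. If $g$ diagonalizes $\gamma$ and $0\ne v\in\OO^2$, then $v\wedge v\gamma$ is a nonzero Gaussian integer of modulus at most $2|\eta||q(vg)|$. Hence
\begin{equation}\label{maxheight}
\text{a closed geodesic of length $\ell$ has height at most }e^{\ell/2}.
\end{equation}

Let $\Gamma[u]$ be the normal subgroup of matrices in $\Gamma$ that are scalar modulo $u$. Its index is $\gg_\epsilon\GN{u}^{3-\epsilon}$ and at most $\GN{u}^3$. We will often use that $t^2\equiv4\zeta\bmod u^2$ has $O(\sigma_0(u))$ solutions, where $\sigma_0$ is the divisor function.

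\subsection{Dirichlet Forms}\

Let $D$ be fundamental and $\KK=\mathbb{Q}(i,\sqrt D)$, so that $\OO_\KK=\OO[(b+\sqrt D)/2]$ when $b^2\equiv D\bmod4$. We recall the classical dictionary (see \cite{sarnak}). A form $ax^2+bxy+cy^2$ of discriminant $D$ makes $\OO^2$ an $\OO_\KK$-module, with $\sqrt D$ acting by $\left(\begin{smallmatrix}b&-2a\\2c&-b\end{smallmatrix}\right)$. This maps $C_D$ onto the class group of $\KK$, and all fibers have the same size $[\OO^\times:N_{\KK/\mathbb{Q}(i)}\OO_\KK^\times]\le2$.

Let $\eta=(t+u\sqrt D)/2$ be a unit with $|\eta|>1$. Multiplication by $\eta$ on an ideal $\mathfrak a$ defines a conjugacy class $[\gamma_{\mathfrak a}]$ of $\Gamma$, whose geodesic is that of the corresponding forms. Since $\OO[\eta]=\OO+u\OO_\KK$, we have $\gamma_{\mathfrak a}\in\Gamma[u]$. Distinct ideal classes give distinct conjugacy classes: since $t\ne0$, conjugacy in $\Gamma$ implies conjugacy of the matrices, and a conjugating matrix is $\KK$-linear. With $h_D$ the class number of $\KK$,
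\begin{equation}\label{theta}
\theta_R(D)=\frac1{h_D}\sum_{[\mathfrak a]}F_R(\gamma_{\mathfrak a}).
\end{equation}
The quartic field $\KK$ has discriminant $16|D|^2$, so the Brauer--Siegel theorem \cite{brauer} gives
\begin{equation}\label{siegel}
h_D\log|\eta_D|=|D|^{1+o(1)}.
\end{equation}

\subsection{Spectral Gaps}\

Let $\Xi(g)=d/\sinh d$, where $d=d(j,gj)$, so that $\|g\|^2=2\cosh d$. Every congruence subgroup $\Gamma'$ of $\Gamma$ has first Laplace eigenvalue at least $3/4$ \cite{sarnak}. By \cite{CHH}, smooth $f,f'\in L^2(\Gamma'\backslash G)$ of mean zero therefore satisfy
\begin{equation}\label{mixing}
|\langle a_rf,f'\rangle|\ll\Xi(a_r)^{1/2}\,\mathcal{S}(f)\,\mathcal{S}(f'),
\end{equation}
uniformly in $\Gamma'$. Here $\mathcal{S}$ is an $L^2$ Sobolev norm of fixed order.

For a Gaussian prime $p$, a sublattice has \emph{index $p$} if the quotient is $\OO/(p)$. Let $\mathcal{H}_pf(x)$ be the mean of $f$ over the $\GN{p}+1$ sublattices of $x$ of index $p$, rescaled to lie in $\XX$. The bound $7/64$ towards the Ramanujan conjecture \cite{BB} gives
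\begin{equation}\label{hecke}
\left\|\mathcal{H}_pf-\textstyle\int f\right\|_2\le2\GN{p}^{-25/64}\|f\|_2,\qquad f\in L^2(\XX).
\end{equation}
(The continuous spectrum is tempered, and the residual spectrum consists of the constants because $\OO$ has class number one.)

\section{An Encoding of Geodesics by Random Paths}

Let $r$ be a large parameter. \emph{Throughout, $C$ denotes a quantity bounded by an absolute power of $r$, which may change from line to line.} Our closed paths will have about $(\log Z)/r$ steps, so losing a factor $C$ at every step costs only $Z^{O(\log r/r)}$.

Fix a small compact symmetric neighborhood $B$ of $1\in G$, and a smooth probability density $\phi$ supported in $B$ with $\phi(1)>0$. A \emph{step} is an element of $Ba_rB$. A \emph{random step} is $ha_rh'$, with $h,h'$ independent of density $\phi$. Let $\nu$ be its density, and let $\EE$ denote expectation over independent random steps. For any fixed small neighborhood $B'$ of $1$ we have $\vol(B'\cap a_rB'a_{-r})\asymp e^{-2r}$. Hence there is a fixed neighborhood $B_0$ such that
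\begin{equation}\label{nu}
\nu\ll e^{-2r}\text{ on }G,\qquad\nu\gg e^{-2r}\text{ on }B_0a_rB_0.
\end{equation}

\begin{lemma}\label{shadow}
For each sequence of steps $\bg=(g_j)_{j\in\mathbb{Z}}$ there are unique matrices
$$
w_j=(1-\alpha_j\beta_j)^{-1/2}\begin{pmatrix}1&\beta_j\\\alpha_j&1\end{pmatrix},\qquad|\alpha_j|,|\beta_j|\le\tfrac1{20},
$$
such that every $w_{j-1}^{-1}g_jw_j$ is diagonal. This diagonal matrix is $a_{\ell_j}$ times a rotation, with $|\ell_j-r|\le1$. Moreover:
\begin{enumerate}
\item $\alpha_0$ depends only on $g_1,g_2,\ldots$, and $\beta_0$ only on $g_0,g_{-1},\ldots$.
\item Changing the steps outside $[-k,k]$ changes $\alpha_0,\beta_0,\ell_0$ by $O_r((Ce^{-r})^k)$.
\item If $g_1$ is random and the other steps are fixed, then $\alpha_0$ has a uniformly bounded density. The same holds for $g_0$ and $\beta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step maps the disc of lines $\{\binom1\alpha:|\alpha|\le1/20\}$ into itself with derivative $O(e^{-r})$. Its inverse does the same for $\{\binom\beta1:|\beta|\le1/20\}$. Diagonality means that $g_j$ sends $\alpha_j$ to $\alpha_{j-1}$ and $g_j^{-1}$ sends $\beta_{j-1}$ to $\beta_j$. Contraction gives existence, uniqueness, (1), and (2) for $\alpha_0,\beta_0$. The first diagonal entry is the first coordinate of $g_j\binom1{\alpha_j}$ times $(1-\alpha_{j-1}\beta_{j-1})^{1/2}(1-\alpha_j\beta_j)^{-1/2}$, which gives the claims about $\ell_j$. Finally, if $g_1=ha_rh'$, then $\alpha_0$ is the image under $h$ of a point independent of $h$, and the orbit map is a submersion. The argument for $\beta_0$ uses $h'$.
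\end{proof}

A \emph{path} is a point $x_0$ together with a sequence of steps. Its vertices are $x_j=x_{j-1}g_j$, and its \emph{geodesic} is $y(s)=x_0w_0a_s$. Define times $s_j$ by $s_0=0$ and $s_j-s_{j-1}=\ell_j$. Then $x_jw_j$ equals $y(s_j)$ up to a diagonal rotation. Multiplication by $w_j^{\pm1}$ changes squared lengths by a factor less than $2$.

Assume $R>e^r$. Put $\chi(x,\bg)=0$ if some $0\ne v\in x$ satisfies
\begin{equation}\label{test}
R|v|^2<e^r,\qquad2R|q(vw_0)|<1,
\end{equation}
and $\chi(x,\bg)=1$ otherwise. Independent lattice vectors have $|v||v'|\ge1$. So up to units at most one primitive vector satisfies the first inequality, and only that vector needs to be tested. Let $\sigma$ be the shift on sequences.

\begin{lemma}\label{local}
If $\chi(x_j,\sigma^j\bg)=0$, then $y(s)\notin Y_R$ for some $s$ with $|s-s_j|\le r+2$. Conversely, suppose $y(s)\notin Y_{R'}$ with $R'\ge R$, and let $s_j$ be nearest to $s$. Then some $0\ne v\in x_j$ has $R|v|^2<e^r$ and $2R'|q(vw_j)|<1$. In particular, $\prod_j\chi(x_j,\sigma^j\bg)=1$ exactly when the geodesic lies in $Y_R$.
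\end{lemma}

\begin{proof}
For the first claim, flow $vw_j$ for time $r+2$ in the direction that shrinks its larger coordinate. If the two coordinates become equal in modulus, the squared length at that moment is $2|q(vw_j)|<1/R$. Otherwise the final squared length is less than $4e^{-2}/R$.

For the converse, a vector of $y(s)$ with squared length less than $1/R'$ has $2R'|q|<1$. The corresponding vector of $x_j$ has squared length less than $2e^{(r+1)/2}/R<e^r/R$.
\end{proof}

\section{A Renewal Equation}\label{renewal}

A \emph{system} consists of a congruence cover $\XX'=\Gamma'\backslash G$, a list of $b\le2$ equivariant maps $f_i:\XX'\to\XX$, and parameters $R\in[R_0,\infty]$ and $\kappa\in[0,\kappa_0]$. Here $R_0$ is large and $\kappa_0>0$ is small, both in terms of $r$ only. The \emph{weight} of the system is
$$
\omega(x,\bg):=\xi(\bg)\prod_{i=1}^b\chi(f_ix,\bg),\qquad\xi(\bg):=e^{-\kappa\ell_0}.
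$$
Integrals over $\XX'$ are taken with its invariant probability measure.

For a bounded function $\varphi$ of a path with $m$ steps, define an operator on $L^2(\XX')$ by
$$
[\varphi]f(x_0):=\EE\big(\varphi\, f(x_m)\big).
$$
Multiplying functions of consecutive pieces of a path composes the operators. If $|\varphi|\le\varphi'$, then $\|[\varphi]\|\le\|[\varphi']\|$. Let $U$ be the one-step operator with $\varphi=1$, let $\Pi$ be the projection onto the constants, and put $U_0=U-\Pi$. Since $U$ is translation by $a_r$ smoothed on both sides by $\phi$, \eqref{mixing} gives
\begin{equation}\label{gap}
\|U_0\|\le Ce^{-r/2}.
\end{equation}

\subsection{Truncating the Weight}\

For $k\ge0$, let $\xi_k$ and $\chi_k$ be the suprema of $\xi$ and $\chi$ over all sequences that agree with $\bg$ on $[-k,k]$. Put $\omega_k=\xi_k\prod_i\chi_k(f_ix,\bg)$ and $\omega_{-1}=1$. Condition \eqref{test} is open, so $\omega_k$ decreases to $\omega$. With $\Delta_{-1}=1$ and $\Delta_k=\omega_k-\omega_{k-1}$ for $k\ge0$, we have
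\begin{equation}\label{expand}
\omega=\sum_{k\ge-1}\Delta_k,\qquad\sum_{k\ge-1}|\Delta_k|\le2,\qquad\sum_{l\ge k}|\Delta_l|=\omega_{k-1}-\omega\quad(k\ge0).
\end{equation}

\begin{lemma}\label{majorant}
For $k\ge0$ there is a function $E_k\ge\omega_{k-1}-\omega$, depending only on $x_0$ and $g_{-k},\ldots,g_k$, whose $(2k+1)$-step operator satisfies $\|[E_k]\|\le(Ce^{-r/2})^{2k+1}$.
\end{lemma}

\begin{proof}
Let $w$ be the matrix $w_0$ obtained when the steps outside $[-k,k]$ are replaced by $a_r$, and let $\alpha,\beta$ be its parameters. Let $\delta_k=c(r)(Ce^{-r})^k$ with $c(r)$ large. Let $J_k(x,\bg)$ be the indicator of the event that some primitive $v\in x$ has
$$
R|v|^2<e^r,\qquad\big|2R|q(vw)|-1\big|\le\delta_k.
$$
By Lemma~\ref{shadow}(2) we may take $E_k=\kappa\delta_k+\sum_iJ_k(f_ix_0,\bg)$.

Suppose $k\ge1$ and $\delta_k\le1/2$. Condition on the initial vertex $x_{-k-1}$ and on $g_{-k},\ldots,g_0$. This fixes $x_0$, $v$ and $\beta$. We have
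$$
q(vw)=\frac{(v_1+\alpha v_2)(\beta v_1+v_2)}{1-\alpha\beta},\qquad\frac{\partial q(vw)}{\partial\alpha}=\frac{(\beta v_1+v_2)^2}{(1-\alpha\beta)^2}.
$$
The event requires $|q(vw)|\ge1/(4R)$, which forces $|\beta v_1+v_2|^2\gg e^{-r}/R$. Then $\alpha\mapsto2Rq(vw)$ is a M\"obius map with derivative $\gg e^{-r}$, and the event places its value in an annulus of area $O(\delta_k)$. By Lemma~\ref{shadow}(3) the probability is $O_r(\delta_k)$. Thus $[J_k]1\ll_r\delta_k$ pointwise. Conditioning instead on $x_k$ and $g_1,\ldots,g_k$, and varying $\beta$, gives $[J_k]^*1\ll_r\delta_k$. Schur's test yields $\|[E_k]\|\ll_r\delta_k$. This proves the lemma for $k\ge k_0(r)$, where constants depending on $r$ can be absorbed into $2^k$.

For $k<k_0(r)$, bound $J_k$ by the indicator of $H=\{x:\hgt(f_ix)>Re^{-r}\}$. Writing $U=\Pi+U_0$, we find
$$
\|U^{k+1}\one_HU^k\|\le\|U_0\|^{2k+1}+3\vol(H)^{1/2},\qquad\vol(H)\ll e^{2r}R^{-2}.
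$$
The lemma follows from \eqref{gap} on taking $R_0$ large and $\kappa_0$ small.
\end{proof}

\subsection{Blocks}\

An \emph{assignment} gives each step $j$ an integer $k_j\ge-1$. Its weight is $\prod_j\Delta_{k_j}(x_j,\sigma^j\bg)$. Its intervals are $[j-k_j,j+k_j]$, taken to be empty when $k_j=-1$. A step is \emph{covered} if it lies in one of them. The length of an interval is its number of steps.

Let $\varphi_m$ be the total weight of the assignments on $[1,m]$ whose intervals have union exactly $[1,m]$. Then $|\varphi_m|\le2^m$ by \eqref{expand}. Call $Q_m=[\varphi_m]$ a \emph{block}, and let $Q_0$ be the identity.

In a minimal cover of an interval by intervals, listed from left to right, the odd-numbered members are disjoint, and so are the even-numbered ones. So each assignment in $\varphi_m$ contains disjoint intervals of total length at least $m/2$. There are at most $3^m$ families of disjoint intervals in $[1,m]$. By \eqref{expand}, the assignments containing a given family contribute at most $2^m$ times the product of the corresponding functions $E_k$. Lemma~\ref{majorant} gives $\|Q_m\|\le6^m(Ce^{-r/2})^{m/2}$. We can therefore fix $\tau=Ce^{-r/4}$ such that, in every system,
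\begin{equation}\label{tau}
\|U_0\|\le\tau/2,\qquad\|Q_m\|\le(\tau/2)^m.
\end{equation}

\subsection{Open Paths}\

Put $k(j)=\min(j-1,m-j)$ and define
$$
I_m:=\EE\int_{\XX'}\prod_{j=1}^m\omega_{k(j)}(x_j,\sigma^j\bg)\,dx_0\in[0,1].
$$
The integrand is the total weight of the assignments whose intervals lie in $[1,m]$. Sorting them by their uncovered steps gives
$$
I_m=\sum\langle Q_{m_1}UQ_{m_2}\cdots UQ_{m_l}1,1\rangle,
$$
summed over the $2^m$ words with $m$ steps in all. Let $\psi_{m+1}$ be the same sum with every $U$ replaced by $U_0$. Substituting $U=\Pi+U_0$ yields the renewal equation
\begin{equation}\label{reneq}
1+\sum_{m\ge0}I_mz^{m+1}=\frac1{1-\Psi(z)},\qquad\Psi(z):=\sum_{m\ge1}\psi_mz^m.
\end{equation}
By \eqref{tau},
\begin{equation}\label{tame}
\psi_1=1,\qquad|\psi_m|\le\tau^{m-1}.
\end{equation}
Call a sequence $(I_m)$ in $[0,1]$ \emph{tame} if the numbers $\psi_m$ defined by \eqref{reneq} satisfy \eqref{tame}. A termwise limit of tame sequences is tame.

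\begin{lemma}\label{rate}
A tame sequence has a growth rate $\lambda=\lim I_m^{1/m}\in(2/3,1]$, and
\begin{equation}\label{cyclic}
\sum_{l\ge1}\ \sum_{m_1+\cdots+m_l=n}m_1\psi_{m_1}\cdots\psi_{m_l}=\lambda^n+O((4\tau)^n).
\end{equation}
The rate is continuous under termwise convergence. If two tame sequences differ by at most $\delta$ in every term, their rates differ by $O(\delta^{0.99})$.
\end{lemma}

\begin{proof}
On $|z|\le1/(4\tau)$ we have $|\Psi(z)-z|\le\frac43\tau|z|^2$ and $|\Psi'(z)|<2$. By Rouch\'e's theorem, $1-\Psi$ has exactly one zero $1/\lambda$ in this disc, and it is real and within $1/2$ of $1$. The left side of \eqref{cyclic} is the coefficient of $z^n$ in $z\Psi'/(1-\Psi)$. Cauchy's formula, applied to this function and to \eqref{reneq}, gives the first two claims.

Each $\psi_m$ is a signed sum of $2^{m-1}$ products of at most $m$ terms of the sequence. Also $\Psi'\ge1/2$ on $[1/2,3/2]$. Continuity now follows by dominated convergence. For the last claim, the two values of $\psi_m$ differ by at most
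$$
\min(4^m\delta,2\tau^{m-1})\le4^m\delta^{0.99}(2\tau^{m-1})^{0.01}.
$$
For large $r$, the two functions $\Psi$ thus differ by $O(\delta^{0.99})$ on $[1/2,3/2]$.
\end{proof}

\section{Counting Geodesics with Congruence Conditions}

Fix $0\ne u\in\OO$ and $P\ge2$. Let $\mathcal{P}$ be the set of Gaussian primes $p\nmid u$, up to units, with $P<\GN{p}\le2P$. Take $b\le2$ sublattices $L_i\subset\OO^2$ with indices $p_i\in\mathcal{P}$. Let $\Gamma'$ be their common stabilizer in $\Gamma[u]$, and let $f_i(\Gamma'g)$ be the rescaled lattice $L_ig$. We say that such a system has \emph{level} $(u,P)$, and we put
$$
V:=P^2\GN{u}^3.
$$

Points $y_0,\ldots,y_n\in G$ with $y_n=\gamma y_0$ for some $\gamma\in\Gamma'$ define a \emph{closed path} in $\XX'$, provided each $g_j=y_{j-1}^{-1}y_j$ is a step. We extend the steps periodically. For a function $\varphi$ of closed paths, set
$$
\Tr\varphi:=\sum_{\gamma\in\Gamma'}\int_{\mathcal{F}'\times G^{n-1}}\varphi\prod_{j=1}^n\nu(y_{j-1}^{-1}y_j)\,dy_0\cdots dy_{n-1},
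$$
where $\mathcal{F}'\subset G$ is a fundamental domain for $\Gamma'$. This measure is invariant under cyclic rotation of the path. If $\varphi$ is a product of functions of consecutive arcs, then $\Tr\varphi$ is the integral of the cyclic product of the kernels of their operators. We write $\Tr$ for such integrals of kernels too. Cauchy--Schwarz gives
\begin{equation}\label{cs}
|\Tr(A_1A_2A_3)|\le\|A_1\|_{HS}\|A_2\|_{HS}\|A_3\|,
\end{equation}
where $HS$ denotes the Hilbert--Schmidt norm.

By Lemma~\ref{shadow}, the element $\gamma$ of a closed path is loxodromic, the geodesic of the path is its axis, and $\ell(\gamma)=\ell_1+\cdots+\ell_n$. By Lemma~\ref{local},
\begin{equation}\label{Omega}
\Omega:=\prod_{j=1}^n\omega(x_j,\sigma^j\bg)=e^{-\kappa\ell(\gamma)}\prod_{i=1}^bF_R(\gamma|_{L_i}).
\end{equation}

\begin{theorem}\label{pgt}
Consider a system of level $(u,P)$, and let $\lambda$ be the growth rate of its sequence $(I_m)$. If $V\le e^{r(n-5)}$, then
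$$
\Tr\Omega=\lambda^n+O_r\left(C^n(Ve^{-rn})^{1/12}\right).
$$
\end{theorem}

\subsection{A Hilbert--Schmidt Bound}\

Let $\one_*$ be the indicator of the points of $\XX'$ whose natural image in $\XX$ has height at most $e^{rn}$. By \eqref{maxheight}, it equals $1$ at every vertex of a closed path with $n$ steps.

\begin{lemma}\label{hs}
If $1\le m\le n$ and $V\le\min(e^{2rm},e^{rn})$, then $\|\one_*U^m\|_{HS}\ll_rC^n$.
\end{lemma}

\begin{proof}
Let $y\in G$ satisfy $yj=z+hj$ with $|z|\le1$ and $h\ge1/2$. We claim that for $T\ge1$ and any modulus $u$,
\begin{equation}\label{count}
\#\{\gamma\in\Gamma[u]:\|y^{-1}\gamma y\|^2\le T\}\ll_\epsilon(T\GN{u})^\epsilon\left(T^2\GN{u}^{-3}+h^2T\right).
\end{equation}
Such a $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $|a|,|c|,|d|\ll\sqrt T$ and $|b|\ll h\sqrt T$. There are $O(h^2T)$ with $bc=0$. For the others, fix the determinant $\zeta$. Since $u^2\mid(a+d)^2-4\zeta$, there are $O(\sigma_0(u)(1+T/\GN{u}^2))$ choices of $a+d$. Since $u\mid a-d$, there are $O(1+T/\GN{u})$ choices of $a-d$. Then $bc=ad-\zeta\neq0$ leaves $O(T^\epsilon)$ choices. This proves \eqref{count}.

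A matrix that is not scalar modulo $p$ fixes at most two sublattices of index $p$. So the number of fixed points of $\gamma$ on $\Gamma'\backslash\Gamma$ satisfies
$$
\mathrm{fix}(\gamma)\ll\GN{u}^3\Big(\one_{\Gamma[u]}(\gamma)+P^2\sum_i\one_{\Gamma[up_i]}(\gamma)\Big).
$$
By \eqref{count},
\begin{equation}\label{fix}
\sum_{\|y^{-1}\gamma y\|^2\le T}\mathrm{fix}(\gamma)\ll_\epsilon(TV)^\epsilon(T^2+Vh^2T).
\end{equation}

By \eqref{nu}, $\nu$ is bounded by the radial function $\bar\nu=Ce^{-2r}\one_{\{d(j,gj)\le r+1\}}$. Its spherical transform is at most $\int\bar\nu\,\Xi\le Ce^{-r}$ in modulus on the tempered spectrum, and $\|\bar\nu\|_2\le Ce^{-r}$. Spherical inversion gives $\bar\nu^{*2m}\le(Ce^{-r})^{2m}\Xi$. This convolution is supported on $\|g\|^2\le2e^{2m(r+1)}$. Unfolding, we have
$$
\|\one_*U^m\|_{HS}^2\le\int_{\mathcal{F},\ h\le e^{rn}}\ \sum_{\gamma\in\Gamma}\mathrm{fix}(\gamma)\,\bar\nu^{*2m}(y^{-1}\gamma y)\,dy,
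$$
with $\mathcal{F}$ the standard fundamental domain of $\Gamma$. Now use $\Xi(g)\ll\|g\|^{-2}\log(2\|g\|)$, apply \eqref{fix} dyadically, and integrate against $dh/h^3$. The result is $\ll_rC^ne^{-2rm}(e^{2rm}+V)$.
\end{proof}

\subsection{Proof of Theorem~\ref{pgt}}\

Let $m_0$ be the least integer with $e^{2rm_0}\ge V$, and let $K=\lfloor(n-2m_0)/3\rfloor\ge1$. Since $e^{-rK/4}\ll_r(Ve^{-rn})^{1/12}$, errors of size $O_r(C^ne^{-rK/4})$ are acceptable. Use \eqref{expand} to expand $\Omega$ over assignments on $\mathbb{Z}/n\mathbb{Z}$. Call an assignment \emph{long} if it covers $K$ consecutive steps, and \emph{short} otherwise.

\subsubsection{Long Assignments}\

If some interval has length at least $K$, shrink it about its center to length $K$ or $K+1$. Otherwise take a minimal subcover of $K$ consecutive covered steps and keep the larger of its two alternating subfamilies. In both cases we get disjoint intervals, of total length at least $K/2$, inside an arc of $3K$ steps. There are at most $3^n$ such families. By \eqref{expand}, the assignments leading to a given family contribute at most $2^n\Tr\prod E_k$, the product being over the family.

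At least $2m_0$ steps lie outside the arc. Hence this trace has the form
$$
\Tr(\one_*U^m\cdot\one_*U^{m'}\cdot A_3),\qquad m,m'\ge m_0,
$$
and $\|A_3\|\le(Ce^{-r/2})^{K/2}$ by Lemma~\ref{majorant}. By \eqref{cs} and Lemma~\ref{hs}, the long assignments give an acceptable error.

\subsubsection{Short Assignments}\

Sort these by their uncovered steps. We obtain a sum of traces of cyclic words in $U$ and in blocks of length less than $K$. Insert $\one_*$ at every vertex. This changes no trace and preserves the bounds \eqref{tau}. Then write each $U$ as $\Pi+U_0$. There are at most $3^n$ resulting words.

A word without $\Pi$ can be cut between letters into three parts. We take the first two to have lengths in $[m_0,m_0+K)$, so the third has length at least $K$ and norm at most $\tau^K$. In each of the first two parts, expand $U_0=U-\Pi$. A term containing $\Pi$ has rank at most one and norm at most $1$. The remaining term has kernel dominated by that of $2^m\one_*U^m$, where $m\ge m_0$. Both parts therefore have Hilbert--Schmidt norm $O_r(C^n)$, and \eqref{cs} gives an acceptable error.

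In the words containing $\Pi$ we may remove the cutoffs at a cost of $O(C^ne^{-2rn})$. Indeed, after expanding $U_0=U-\Pi$, each term integrates a function bounded by $2^n$ over independent open paths, all of whose vertices are Haar distributed. We may also allow blocks of length at least $K$, at a cost of at most $3^n\tau^K$. Now fix the nonempty set of positions of $\Pi$, with cyclic gaps $m_1,\ldots,m_l$. The words with these positions sum to $\psi_{m_1}\cdots\psi_{m_l}$. Summing over the sets of positions gives the left side of \eqref{cyclic}, and the theorem follows.\qed

\section{The Escape Rate $\rho_R$}

We now identify the rate $\lambda$ in Theorem~\ref{pgt}. For $\kappa\ge0$ put
$$
\Lambda(\kappa):=\limsup_{m\to\infty}\left(\EE e^{-\kappa s_m}\right)^{1/m}.
$$
Since $|s_m-rm|\le m$, this function decreases continuously and strictly from $1$ to $\Lambda(\infty)=0$. Let $\underline\rho(R)$ and $\overline\rho(R)$ be the lower and upper limits of $-T^{-1}\log S_R(T)$.

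\begin{lemma}\label{submult}
If $R<R'$, then $\overline\rho(R')\le\underline\rho(R)$.
\end{lemma}

\begin{proof}
Let $n(z)=\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$, so that $n(z)a_s=a_sn(e^sz)$. Cut the square $[0,\delta]^2\subset\mathbb{C}$ into $4^l$ equal squares. Call one of them good for $x$ if it contains a $z$ with $xn(z)a_s\in Y_R$ for $0\le s\le l\log2$. Let $N_l$ be the largest number of good squares for any $x$. Flowing for time $l\log2$ turns each small square into a copy of the large one. Hence $N_{l+l'}\le N_lN_{l'}$, and $\lim N_l^{1/l}$ exists.

Averaging over $x$ gives $S_R(l\log2)\le4^{-l}N_l$. Conversely, let $\delta$ be small in terms of $R$ and $R'$. Consider the points $xn(z)h$, with $z$ in a good square and $h$ upper triangular within $\delta$ of $1$. They are distinct, and they stay in $Y_{R'}$ for time $l\log2$. So $S_{R'}(l\log2)\gg_\delta4^{-l}N_l$, and the lemma follows.
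\end{proof}

\begin{proof}[Proof of Theorem~\ref{escape}]
Let $\mu_m(\bg)$ be the integral over $x_0\in\XX$ of
$$
\Phi_{m,\bg}(x_0):=\prod_{j=1}^m\chi_{k(j)}(x_j,\sigma^j\bg).
$$
For $R'>R$ there is a $T_0$, independent of $m$ and $\bg$, such that for large $m$
\begin{equation}\label{sandwich}
S_R(s_m+2r+4)\le\mu_m(\bg)\le S_{R'}(s_m-2T_0).
\end{equation}
To see this, note that $x_0\mapsto x_0w_0$ preserves measure. The lower bound follows from $\chi_k\ge\chi$ and the first part of Lemma~\ref{local}. For the upper bound, suppose the geodesic leaves $Y_{R'}$ at a time in $[T_0,s_m-T_0]$. The second part of that lemma gives a vector with $2R|q(vw_j)|<R/R'$, at an index where $k(j)$ is large. By Lemma~\ref{shadow}(2), $\chi_{k(j)}(x_j,\sigma^j\bg)=0$.

The sequence $\EE\mu_m$ is $(I_m)$ for a system with $b=1$ and $\kappa=0$, so it is tame. Write its rate as $\Lambda(\rho^*(R))$. For fixed $m$ and $\bg$, the function $\Phi_{m,\bg}$ vanishes exactly on the lattices having a nonzero vector in $R^{-1/2}\mathcal{B}$. Here $\mathcal{B}\subset\mathbb{C}^2$ is a bounded star-shaped set independent of $R$. By Siegel's mean value formula, the expected number of nonzero lattice vectors in a set is proportional to its volume. So $\mu_m(\bg)$ is continuous in $R\in[R_0,\infty]$. By Lemma~\ref{rate}, so is $\rho^*$, and $\rho^*(\infty)=0$.

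From \eqref{sandwich} we get $\underline\rho(R')\le\rho^*(R)\le\overline\rho(R)$ for $R'>R$. With Lemma~\ref{submult}, this gives for $R_0\le R_1<R_2<R<R_3$
$$
\rho^*(R_3)\le\overline\rho(R_3)\le\underline\rho(R)\le\overline\rho(R)\le\underline\rho(R_2)\le\rho^*(R_1).
$$
Letting $R_1,R_3\to R$ shows that $\rho_R$ exists and equals $\rho^*(R)$. In particular it is continuous and tends to $0$.

Finally, the vertices of a path lie in $Y_{2R}$ as long as its geodesic lies in $Y_R$. Thus $\EE S_R(s_m)\le\|U\one_{Y_{2R}}\|^m$. This norm is less than $1$, because $\|U_0\|<1$ and $\|\Pi\one_{Y_{2R}}\|<1$. Hence $\rho_R>0$.
\end{proof}

\begin{proposition}\label{rates}
Consider a system of level $(u,P)$ with $R>R_0$. If $b\le1$, then $\lambda=\Lambda(\kappa+b\rho_R)$. If $b=2$, $p_1\ne p_2$ and $\kappa=0$, then $\lambda=\Lambda(2\rho_R)+O(P^{-3/4})$.
\end{proposition}

\begin{proof}
By \eqref{sandwich} and the continuity of $\rho_R$, we have $\mu_m(\bg)=e^{-\rho_Rs_m+o(m)}$ uniformly in $\bg$. By Lemma~\ref{shadow}(2), $\prod_j\xi_{k(j)}(\sigma^j\bg)\asymp_re^{-\kappa s_m}$. For $b\le1$ we therefore have $I_m\asymp_r\EE(e^{-\kappa s_m}\mu_m^b)$, which proves the first claim.

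In the second case, strong approximation shows that $\Gamma[u]$ is transitive on pairs of sublattices of indices $p_1,p_2$. By \eqref{hecke},
$$
I_m=\EE\langle\mathcal{H}_{p_1}\Phi_{m,\bg},\mathcal{H}_{p_2}\Phi_{m,\bg}\rangle=\EE\mu_m^2+O(P^{-25/32}),
$$
uniformly in $m$. Letting $P\to\infty$ shows that $(\EE\mu_m^2)$ is tame, and its rate is $\Lambda(2\rho_R)$. Now apply Lemma~\ref{rate}, noting that $0.99\cdot25/32>3/4$.
\end{proof}

\section{Amplification}

We prove Theorem~\ref{variance}. Put $M=Z/\GN{u}^3$. The sum has $O(\sigma_0(u)Z/\GN{u}^2)$ terms, each at most $1$. So we may assume that $Z$ is large and $M\ge Z^\epsilon$. Let $n$ be the integer nearest to $(\log Z)/r$. Choose $r$ so large that every factor $C^n$ below is $O_r(Z^\epsilon)$. Then take $R>R_0$ so large that $2\rho_R\le\kappa_0$. Set
$$
P=M^{1/11}.
$$
Then $|\mathcal{P}|\gg P/\log P$, and $P^{-3/4}=(V/Z)^{1/12}=M^{-3/44}$.

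\subsection{The Second Moment}\

For a class function $F$ on the loxodromic elements of $\Gamma$, define
$$
T_pF(\gamma):=\sum_{L\gamma=L}F(\gamma|_L),\qquad\mathcal{A}F:=\frac1{|\mathcal{P}|}\sum_{p\in\mathcal{P}}T_pF,
$$
where $L$ runs over the sublattices of $\OO^2$ of index $p$. With $\Gamma_\gamma$ the centralizer of $\gamma$, put
$$
W(\gamma):=\int_{\Gamma_\gamma\backslash G}\nu^{*n}(y^{-1}\gamma y)\,dy,\qquad\langle F\rangle:=[\Gamma:\Gamma[u]]\sum_{[\gamma]\subset\Gamma[u]}W(\gamma)F(\gamma).
$$
The sum is over conjugacy classes of $\Gamma$.

\begin{proposition}\label{second}
We have $\big\langle(\mathcal{A}F_R-e^{-\rho_R\ell})^2\big\rangle\ll_rC^nM^{-3/44}$, including for $R=\infty$.
\end{proposition}

\begin{proof}
A closed path in $\XX'$ is a closed path in $\XX$ together with a point of the fiber fixed by its monodromy $\gamma$. For distinct primes $p_i$, the fiber is the product of $\Gamma[u]\backslash\Gamma$ with the sets of sublattices of index $p_i$. By \eqref{Omega}, the quantities
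$$
\langle e^{-2\rho_R\ell}\rangle,\qquad\langle e^{-\rho_R\ell}\,T_pF_R\rangle,\qquad\langle T_{p_1}F_R\cdot T_{p_2}F_R\rangle\quad(p_1\ne p_2)
$$
are therefore the traces $\Tr\Omega$ of systems of level $(u,P)$, with $(b,\kappa)$ equal to $(0,2\rho_R)$, $(1,\rho_R)$ and $(2,0)$. By Theorem~\ref{pgt} and Proposition~\ref{rates}, each of them equals
$$
\Lambda(2\rho_R)^n+O_r(C^nM^{-3/44}).
$$
The group $\Gamma[u]$ has two orbits on pairs of sublattices of the same index $p$. So $\langle(T_pF_R)^2\rangle$ is a sum of two traces, and it is $O_r(C^n)$ by Theorem~\ref{pgt}. When we expand the square, the main terms cancel up to $O(1/|\mathcal{P}|)$, and the diagonal contributes $O_r(C^n/|\mathcal{P}|)$.
\end{proof}

\subsection{Restricting to Fundamental Discriminants}\

\begin{lemma}\label{weight}
If $|\ell(\gamma)-rn|\le r$ and $n$ is large in terms of $r$, then $W(\gamma)\ge C^{-n}e^{-2rn}$.
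\end{lemma}

\begin{proof}
Fix a small symmetric neighborhood $B_1$ of $1$ with $B_1^2\subset B_0$. For large $n$ we can write $\gamma=y(a_r\delta)^ny^{-1}$ with $\delta\in B_1$ diagonal. Take $y_j=y(a_r\delta)^jh_j$, with $h_j\in B_1$ and $h_n=h_0$. Then $y_n=\gamma y_0$ and every $y_{j-1}^{-1}y_j$ lies in $B_0a_rB_0$. The set $yB_1$ injects into $\Gamma_\gamma\backslash G$, because the elements of $\Gamma_\gamma$ are diagonalized by $y$ and have $\mathrm{tr}^2/\det\in\OO$. Integrate over $h_0,\ldots,h_{n-1}$ and apply \eqref{nu}.
\end{proof}

Take a term $(t,\zeta)$ of the sum in Theorem~\ref{variance}, with its discriminant $D$, unit $\eta$ and classes $[\gamma_{\mathfrak a}]\subset\Gamma[u]$. Lemma~\ref{weight} applies to these classes. Each conjugacy class arises from at most four pairs $(t,\zeta)$.

For $p\in\mathcal{P}$ we have $\OO[\eta]+p\OO_\KK=\OO_\KK$. So the $\eta$-stable sublattices of index $p$ in $\mathfrak a$ are the ideals $\mathfrak{aP}$, where $\mathfrak P$ has relative norm $(p)$. Let $e_D$ be the number of such $\mathfrak P$, averaged over $p\in\mathcal{P}$. Each $\mathfrak P$ permutes the class group, so \eqref{theta} gives
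$$
\frac1{h_D}\sum_{[\mathfrak a]}\mathcal{A}F_R(\gamma_{\mathfrak a})=e_D\,\theta_R(D).
$$
By Cauchy--Schwarz,
$$
h_D\left(e_D\theta_R(D)-|\eta|^{-2\rho_R}\right)^2\le\sum_{[\mathfrak a]}\left(\mathcal{A}F_R(\gamma_{\mathfrak a})-e^{-\rho_R\ell(\gamma_{\mathfrak a})}\right)^2.
$$
We have $|D|\asymp Z/\GN{u}\ge Z^{2/3}$, so $h_D\ge Z^{1-o(1)}/\GN{u}$ by \eqref{siegel}. Sum over $(t,\zeta)$, insert the weights $W$ by Lemma~\ref{weight}, and add all the other classes in $\Gamma[u]$ by positivity. Proposition~\ref{second} gives
$$
\sum_{t,\zeta}\left(e_D\theta_R(D)-|\eta|^{-2\rho_R}\right)^2\ll_rC^n\cdot\frac{\GN{u}}{Z}\cdot\frac{Z^2}{\GN{u}^3}\cdot M^{-3/44}.
$$
The case $R=\infty$ gives the same bound for $\sum(e_D-1)^2$. Since $0\le\theta_R(D)\le1$,
$$
\left|\theta_R(D)-|\eta|^{-2\rho_R}\right|\le\left|e_D\theta_R(D)-|\eta|^{-2\rho_R}\right|+|e_D-1|.
$$
This proves Theorem~\ref{variance}.\qed

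\section{Final Estimates}

A unit $\eta=(t+u\sqrt D)/2$ of relative norm $\zeta$ satisfies $t=\eta+\zeta/\eta$ and $u\sqrt D=\eta-\zeta/\eta$. If $|\eta|>1$ and $|D|$ is large, it follows that
\begin{equation}\label{sizes}
|\eta|^2\asymp\GN{t}\asymp|D|\GN{u}.
\end{equation}
In particular, a unit with $1<|\eta|\le|D|^{3/4}$ is fundamental.

\subsection{The Number of Discriminants}\

By \eqref{sizes}, the number of $D\in\mathcal{D}_A$ with $|D|\le X$ is
$$
\ll\sum_{\GN{u}\ll X^{1/2}}\sigma_0(u)\frac{X}{\GN{u}}\ll X(\log X)^2.
$$

For the lower bound we follow Hooley's parametrization \cite{hooley}. Fix $0<\delta<\min(A-1/2,1/6)$. Let $u_1,u_2$ be coprime to each other and to $2$, with norms at most $X^\delta$, and put $u=u_1u_2$. Consider the $t$ coprime to $2$ with
$$
t-2=m_1u_1^2,\qquad t+2=m_2u_2^2,\qquad\tfrac14X\GN{u}<\GN{t}\le\tfrac12X\GN{u},
$$
where $m_1,m_2\in\OO$. They lie in one class modulo $(1+i)u^2$, and their number is asymptotic to $H=\pi X/(8\GN{u})$.

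For a prime $p\nmid2$, the condition $p^2\mid m_1$ either is impossible or selects one class modulo $(1+i)p^2u^2$. It thus holds for at most $H/\GN{p}^2+O(\sqrt H/\GN{p}+1)$ values of $t$, and it requires $\GN{p}^2\ll X\GN{u}$. The same is true for $m_2$. The error terms sum to $o(H)$ because $\delta<1/6$, and $2\sum_{p\nmid2}\GN{p}^{-2}<1/2$. So both $m_i$ are square-free for $\gg H$ values of $t$.

For these $t$, the number $D=m_1m_2$ is square-free and congruent to $(t/u)^2$ modulo $4$, so it is a fundamental discriminant. We have $X\ll|D|\le X$, and $D\in\mathcal{D}_A$ by \eqref{sizes}. Each $D$ arises $O(1)$ times, since $t$ and $u$ come from a fundamental unit and determine $u_1,u_2$ up to units. Summing $H$ over $u_1,u_2$ gives $\gg_AX(\log X)^2$.

\subsection{The Asymptotic Formula}\

Put $\Delta=3-4A$ and $\epsilon=c_A=\Delta/5000$. Choose $R_A\ge R(\epsilon)$ so that $\rho_R\le\epsilon$ for $R\ge R_A$. Let $D\in\mathcal{D}_A$ with $X<|D|\le2X$, and write $\eta_D=(t+u\sqrt D)/2$. By \eqref{sizes}, $\GN{u}\ll X^{2A-1}$ and $\GN{t}\asymp X\GN{u}$. Hence $\GN{t}/\GN{u}^3\gg X^\Delta$, and Theorem~\ref{variance} applies. It gives
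\begin{align*}
\sum_{\substack{D\in\mathcal{D}_A\\X<|D|\le2X}}\left(\theta_R(D)-|\eta_D|^{-2\rho_R}\right)^2
&\ll X^{2\epsilon}\sum_{\GN{u}\ll X^{2A-1}}\frac X{\GN{u}}\left(\frac{\GN{u}^2}X\right)^{3/44}\\
&\ll X^{1+2\epsilon-3\Delta/44}.
\end{align*}
If the relative error in \eqref{asym} exceeds $|D|^{-c_A}$, then $D$ contributes at least $|D|^{-2\epsilon}|\eta_D|^{-4\rho_R}\gg X^{-5\epsilon}$ to the left side. The number of such $D$ is therefore
$$
\ll X^{1+7\epsilon-3\Delta/44}\le X^{1-\Delta/15},
$$
since $3/44-1/15=1/660>7/5000$. Summing over dyadic ranges completes the proof of Theorem~\ref{main}.\qed

\subsection{Traces}\

Let $Z<\GN{t}\le2Z$ with $Z$ large, and write $t^2-4=Du^2$ with $D$ fundamental. If $\GN{u}>Z^{1/4}$, then one of $t\pm2$ is divisible by some $v^2$ with $\GN{v}\gg Z^{1/8}$. This happens for $O(Z^{7/8})$ values of $t$.

Otherwise the larger root $\eta$ of $x^2-tx+1$ is a fundamental unit, by \eqref{sizes}, and the geodesics in $C_D$ have trace $t$. If none of them lies in $Y_R$, then $t$ contributes $\gg Z^{-2\rho_R}$ to the sum in Theorem~\ref{variance}. The number of such $t$ is
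$$
\ll Z^{1+\epsilon+2\rho_R-3/44}\sum_{u\ne0}\GN{u}^{-2+9/44}\ll Z^{14/15}
$$
for small $\epsilon$ and large $R$. This proves Corollary~\ref{traces}.\qed

\end{document}
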